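# Singular surfaces and non-reduced components of the Hilbert scheme of smooth connected curves in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

## §0 – Introduction

We work over $\mathbb C$, and $H_{d,g}$ denotes the Hilbert scheme of smooth connected space curves of degree $d$ and genus $g$. An irreducible component is called *reduced* or *non-reduced* according to the behaviour of $H_{d,g}$ at its generic point. For an integral surface $S$, we write $p_g(S)$ for the geometric genus of a desingularization. We prove the following.

**Theorem.** *Let $V$ be an irreducible component of $H_{d,g}$ whose general curve lies on an integral surface $S$ of degree $s$, with $d>s^2$. If $S$ is not normal, or if it has more than $p_g(S)$ singular points, then $V$ is non-reduced.*

Nothing is assumed about the type of the singularities, the divisor class of the curve, or its cohomology.

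Let $G(d,s)$ be the largest genus of a smooth connected curve of degree $d$ lying on no surface of degree $<s$. By [GP1], $G(d,s)=d^2/2s+O(d)$ for fixed $s$. The theorem shows that when $d>s^2$ and $g>G(d,s+1)$, the general curve of every reduced component lies on a normal surface of degree $\le s$.

Non-reduced components were discovered by Mumford [M]. Many have since been constructed from curves on smooth surfaces, notably by Kleppe [K1], Ellia [E], Nasu [N], Kleppe and Ottem [KO], and Dan [D]; see also Fløystad's obstruction calculus [F]. Other examples come from particular non-normal surfaces: the ruled cubic (Gruson and Peskine [GP2]), the quartic with a double conic (Dolcetti and Pareschi [DP]), and the quartic with a double line (Azziz [Az]). Our starting point is the computation in [Az], where the excess tangent vectors come from the four pinch points. The theorem shows that the examples of this second kind follow a general law.

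We prove it in §3, under a weaker numerical hypothesis, and draw two consequences. First, *every* non-normal integral surface carries smooth curves that lie only on non-reduced components (3.3). Second, in large genus, every component of dimension $>d+g+18$ whose general curve is not on a quadric is non-reduced (3.5). The converse of the theorem is false by Mumford's example, and we do not determine the nilpotent structure of the components.

The main work is in §2. We cut the curves by a general quartic surface. Its symplectic form, together with the Jacobian of its intersection with $S$, shows that $S$ must have many deformations if $V$ is reduced (2.3). If $S$ is singular along a curve, the residue theorem on that curve then imposes a relation on the nodes of a plane section. Section 1 shows that no integral nodal plane curve satisfies this relation.

## §1 – Nodes of plane curves

The purpose of this section is Proposition (1.2). The method, which passes from a residue relation to a rank two bundle, is that of Griffiths and Harris [GH]. Here and in §2 we use the Kawamata–Viehweg theorem: on a smooth projective surface, $H^i(K+P)=0$ for $i>0$ if $P$ is nef and big ([L], §4.3).

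**Notation 1.1.** Let $f:E\to\mathbb P^2$ be the normalization of an integral curve of degree $s$ whose singularities are $\delta>0$ nodes. In particular $s\ge3$. Fix a generator $\Omega_2$ of $H^0(K_{\mathbb P^2}(3))$.

At a node $x=f(y_1)=f(y_2)$, the map
$$T_x\mathbb P^2\longrightarrow K_E(3)|_{y_1}\oplus K_E(3)|_{y_2},\qquad w\mapsto f^*(\iota_w\Omega_2),$$
is bijective. A section $a\in H^0(K_E(i))$ therefore determines a twisted vector $w_x(a)\in T_{\mathbb P^2}(i-3)|_x$. For $a\in H^0(K_E(1))$ and $a'\in H^0(K_E(2))$, put
$$\langle a,a'\rangle=\sum_{x\text{ a node}}\Omega_2\bigl(w_x(a),w_x(a')\bigr)\in\mathbb C.$$

**Proposition 1.2.** *The pairing $\langle\ ,\ \rangle$ is not identically zero.*

*Proof.* Put $Y=E\times E$, with diagonal $\Delta$. Put $\mathcal T=f^*T_{\mathbb P^2}(-1)$ and $H=f^*\mathcal O(1)$. A subscript $i$ denotes pull-back from the $i$-th factor.

*Step 1. A bundle on $Y$.* The composite $H_2^{-1}\to\mathcal O^3\to\mathcal T_1$ vanishes exactly on $E\times_{\mathbb P^2}E=\Delta\sqcup Z$, where $Z$ consists of $2\delta$ reduced points. It gives a section $\sigma$ of
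$$\mathcal W=\mathcal T_1\otimes H_2(-\Delta)$$
with zero scheme $Z$, and $\sigma|_\Delta=df$. With $G=\det\mathcal W=H_1+2H_2-2\Delta$, we have the Koszul sequence
$$0\to\mathcal O_Y\to\mathcal W\to\mathcal I_Z(G)\to0.\tag{1.2.1}$$
Its restriction to $\Delta$ is the normal sequence of $f$, tensored by $K_E$. Since $\mathcal W$ is a twist of a bundle pulled back from a curve, $G^2=4c_2(\mathcal W)=8\delta$.

From now on, suppose that the pairing vanishes.

*Step 2. There is an extension*
$$0\to\mathcal O_Y\to\mathcal W'\to\mathcal O_Y(G)\to0\tag{1.2.2}$$
*with the same restriction to $\Delta$ as (1.2.1).*

For any line bundle $L$ there is an exact sequence
$$0\to H^1(-L)\to\operatorname{Ext}^1(\mathcal I_Z(L),\mathcal O)\to H^0((K_Y+L)|_Z)^\vee\to H^0(K_Y+L)^\vee.$$
For $L=G$, the class $\kappa$ of (1.2.1) maps, up to sign, to the Grothendieck residue $r:\eta\mapsto\sum_{z\in Z}\operatorname{Res}_z(\eta/\sigma)$ (see [GH]).

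Take now $L=G+2\Delta$, which agrees with $G$ near $Z$. The space $H^0(K_Y+L)$ is spanned by the products $a\boxtimes a'$, with $a,a'$ as in (1.1). Near a node $x$, use affine coordinates in which $\Omega_2$ is the standard area form, and local parameters at $y_1,y_2$. Let $v_i=f'(y_i)$, and let $a_i,a_i'$ be the values of $a,a'$ at $y_i$. In these coordinates $\sigma$ is the difference of the two image points. So the points $(y_1,y_2)$ and $(y_2,y_1)$ together contribute to $r(a\boxtimes a')$, up to a fixed sign,
$$\frac{a_1a_2'-a_2a_1'}{v_1\wedge v_2}=w_x(a)\wedge w_x(a').$$
The equality is the Plücker relation, since $a_i=w_x(a)\wedge v_i$ and $a_i'=w_x(a')\wedge v_i$.

Thus $r$ vanishes on $H^0(K_Y+L)$ and comes from a class $\kappa'\in\operatorname{Ext}^1(\mathcal I_Z(L),\mathcal O)$. Let $\kappa''$ be its pull-back by $\mathcal I_Z(G)\to\mathcal I_Z(L)$. This map is zero on $\Delta$, so $\kappa''|_\Delta=0$. The class $\kappa-\kappa''$ lies in $H^1(-G)$ and defines (1.2.2).

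*Step 3. Suppose that $\mathcal T$ is semistable.* On the normalization of any irreducible curve of $Y$, the bundle $\mathcal W$ is semistable and has a non-zero section. Hence $G$ is nef. Since $G^2>0$, we get $H^1(-G)=0$, and by Step 2 the normal sequence of $f$ splits. Then $T_E(-1)$, which has negative degree, is a quotient of the globally generated bundle $\mathcal T$. This is impossible.

*Step 4. Suppose that $\mathcal T$ is unstable.* Take a sequence of bundles $0\to M\to\mathcal T\to M'\to0$ with $\deg M>\deg M'$. We have $\deg M'>0$. Otherwise the globally generated bundle $M'$ would be trivial, and we would obtain a linear form vanishing on $f(E)$.

The line bundle $P=M_1+H_2-\Delta$ is a subbundle of $\mathcal W$. The image of $\sigma$ in the quotient does not vanish identically on $\Delta$, because $M\ne T_E(-1)$. Let $B$ be its divisor. Then
$$G=P+B,\qquad P\cdot B=2\delta,\qquad B+\Delta\sim M'_1+H_2\ \text{ is ample}.$$

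The divisor $P$ is nef. On a component of $B$, it has the non-zero section $\sigma$. On any other irreducible curve, both $B$ and $P-B=(M-M')_1$ have non-negative degree. Moreover $P^2\ge P\cdot B>0$, so $H^1(-P)=0$.

The composite $\mathcal O(P)\to\mathcal W\to\mathcal O(G)$ is an equation of $B$. By the vanishing just proved, it lifts to a map $j:\mathcal O(P)\to\mathcal W'$. On $\Delta$ such a lift is unique, since $P\cdot\Delta>0$. Therefore $j|_\Delta$ is the inclusion of the subbundle $\mathcal O(P)|_\Delta$ in $\mathcal W|_\Delta$, and it has no zero.

Let $B'\le B$ be the divisorial part of the zeros of $j$, and put $B''=B-B'$. Then $B'\cap\Delta=\emptyset$. The bundle $\mathcal W'(-P-B')$ has a section with isolated zeros, so
$$0\le c_2\bigl(\mathcal W'(-P-B')\bigr)=-(P+B')\cdot B''.$$
If $B'=0$, this contradicts $P\cdot B=2\delta$. If $B'\ne0$, it gives $B'\cdot(B''+\Delta)\le0$. But by the Hodge index theorem, two non-zero effective divisors with ample sum have positive intersection. ∎

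## §2 – Deformations of a surface containing the general curve

We now follow a surface as the curve it contains moves in a component $V$. Proposition (2.3) bounds the excess tangent dimension of $H_{d,g}$ from below. Propositions (2.5) and (2.6) describe the surface when this excess is zero.

**2.1. Notation and hypotheses.** Let $\mathcal B$ be a smooth irreducible variety, étale over the smooth locus of $V_{\rm red}$. Suppose that it parametrizes a family of pairs $C_b\subset S_b$ with the following properties:

- $S_b$ is integral of degree $s$, and its general plane section has geometric genus $\pi$;
- $C_b\not\subset\operatorname{Sing}S_b$;
- $d>2\pi+3s-2$.

Resolve the generic surface and shrink $\mathcal B$. We obtain a smooth projective family $\mathcal X\to\mathcal B$ and a map $\nu:\mathcal X\to\mathbb P^3$ that resolves each $S_b$ and is an isomorphism over its smooth locus.

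Fix a very general point $b$. Write $C$, $S$, $\widetilde S$ for the fibres at $b$, and put
$$K=K_{\widetilde S},\qquad N=N_{C/\mathbb P^3},\qquad T=T_b\mathcal B\subset H^0(N),\qquad e=h^0(N)-\dim V.$$
Thus $V$ is reduced if and only if $e=0$.

The Kawamata–Viehweg and Grauert–Riemenschneider theorems give $H^i(K(j))=0$ and $R^i\nu_*K=0$ for $i,j>0$. So $\nu_*K$ is $3$-regular, and **$\nu_*K(4)$ is globally generated**.

**Definition 2.2.** Fix a generator $\Omega$ of $H^0(K_{\mathbb P^3}(4))$. For $\xi\in T$ and $y\in\widetilde S$, choose a lift $\tilde\xi\in T_y\mathcal X$, with *velocity* $w=d\nu(\tilde\xi)$. Put
$$\tau(\xi)(y)=\nu^*(\iota_w\Omega)|_{T_y\widetilde S}.$$
This does not depend on the lift, since a $3$-form vanishes on a surface. It defines the *characteristic map* $\tau:T\to H^0(K(4))$. Locally on $\widetilde S$, each $\tau(\xi)$ lies in the image of $\nu^*\Omega^2_{\mathbb P^3}(4)$.

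**Proposition 2.3.** *For a general quartic form $q$, the subspace*
$$\tau(T)+q\,H^0(K)\subset H^0(K(4))$$
*has codimension at most $e$.*

The Lagrangian property used in Step 1 below is known; see [IM], and [B] for Tyurin's version for bundles. Step 3 is a form of the principle that a Lagrangian subvariety meets the fibres of an integrable system along subtori (cf. [KV]).

*Proof.* By semicontinuity, it suffices to treat one $q$. Let $k\subset\mathbb C$ be a countable algebraically closed field over which our families are defined. The point $b$ is generic over $k$. Put $k_1=\overline{k(b)}$, and choose the coefficients of $q$ algebraically independent over $k_1$. Then $b$ is also generic over $k(q)$.

Let $Q=\{q=0\}$, with its symplectic form $\omega=\operatorname{Res}(\Omega/q)$. The curve $\Gamma=\nu^{-1}(Q)\subset\widetilde S$ is smooth and connected, and it is the normalization of $S\cap Q$. The set $Z=C\cap Q$ consists of $4d$ distinct smooth points of $S$, which we regard as points of $\Gamma$. By adjunction,
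$$\deg K_\Gamma=4(2\pi+3s-2)<4d.\tag{2.3.1}$$

Let $W\subset H^0(K_\Gamma)$ be the space of residues of the forms $t/q$, for $t\in H^0(K(4))$. It is isomorphic to $H^0(K(4))/qH^0(K)$. Put
$$\rho(\xi)=\operatorname{Res}\bigl(\tau(\xi)/q\bigr),\qquad U=\rho(T)\subset W.$$
We must show that $\dim W-\dim U\le e$.

*Step 1. The image $\Lambda$ of $T$ in $N|_Z=\bigoplus_{z\in Z}T_zQ$ is isotropic, of dimension $\ge4d-e$.*

The form $\Omega$ identifies $\bigwedge^2N$ with $K_C(4)$. Hence $\chi(N)=4d$, and $h^1(N)=h^0(N(-4))$ by Serre duality. The image of $H^0(N)$ in $N|_Z$ thus has dimension $4d$, which gives the bound. For $\xi,\xi'\in H^0(N)$, the residue theorem applied to $(\xi\wedge\xi')/q$ on $C$ gives
$$\sum_{z\in Z}\omega(\xi(z),\xi'(z))=0.$$

*Step 2. The Abel–Jacobi differential.* A point $z\in Z$ moves with $C_b\cap Q$, at velocity $\xi(z)\in T_zQ$. Using this motion as the lift in (2.2), we find, up to a fixed sign,
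$$\rho(\xi)(z)=\omega(\xi(z),\cdot)|_{T_z\Gamma}.\tag{2.3.2}$$
Since $V$ is stable under $PGL_4$, the vector $\xi(z)$ takes all values in $T_zQ$. So $U\ne0$.

By (2.3.1), a form on $\Gamma$ vanishing on $Z$ is zero. Hence the image of $\ker\rho$ in $\Lambda$ is
$$\Lambda_0=\Lambda\cap\bigoplus_{z\in Z}T_z\Gamma,$$
and $\dim\Lambda_0=\dim\Lambda-\dim U$. Again by (2.3.1), the Abel–Jacobi differential $\bigoplus T_z\Gamma\to H^0(K_\Gamma)^\vee$ is onto. Its kernel has dimension $4d-g(\Gamma)$. The image of $\Lambda_0$ therefore has dimension at least
$$g(\Gamma)-e-\dim U.\tag{2.3.3}$$
By (2.3.2) and the isotropy of $\Lambda$, this image annihilates $U$.

*Step 3. An abelian subvariety.* Consider the map
$$\gamma:\mathcal B\to|\mathcal O_Q(s)|,\qquad b'\mapsto S_{b'}\cap Q.$$
Replace $\mathcal B$ by a dense open subset defined over $k(q)$, which still contains $b$. We may then assume that the preceding discussion applies at every point, and that $\gamma$ is smooth onto a smooth subvariety.

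If $F$ is the equation of $S$ and $\dot F$ is its derivative along $\xi$, then $\rho(\xi)=\pm\operatorname{Res}(\dot F\omega/F)$ on the smooth locus of $S\cap Q$. Thus $\ker\rho=\ker d\gamma$, and $U$ is determined by the image of $d\gamma$. In particular, $\Gamma$ and $U$ are the same at all points of a fibre of $\gamma$.

Let $\Phi$ be the connected component containing $b$ of such a fibre, and consider
$$\alpha:\Phi\to J(\Gamma),\qquad b'\mapsto[C_{b'}\cap Q-Z].$$
By Step 2, the dimension of $\alpha(\Phi)$ is at least (2.3.3), and the forms in $U$ pull back to zero on $\Phi$. They therefore vanish on the abelian subvariety generated by $\alpha(\Phi)$.

Let $A\subset J(\Gamma)$ be the largest abelian subvariety on which all forms in $U$ vanish. We have shown that
$$\dim A\ge g(\Gamma)-e-\dim U.$$

*Step 4. The forms in $W$ vanish on $A$.* The curve $\Gamma$ and the subspace $U$ are defined over $k_1(q)$. So $A$ is stable under $\operatorname{Aut}(\mathbb C/k_1(q))$ and is defined over $k_1(q)$. By Poincaré reducibility, it is the image of an endomorphism $\phi$ of $J(\Gamma)$ defined over that field.

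By Lemma (2.4) below, $\phi^*$ acts on $W$ as a scalar. It kills the non-zero subspace $U$, so it kills $W$. Hence $\dim A\le g(\Gamma)-\dim W$. Together with Step 3, this proves the proposition. ∎

The following lemma is a version of a classical theorem of Severi and Zariski (cf. [CG]). We include a proof because $\nu$ need not be an embedding.

**Lemma 2.4.** *Every endomorphism $\phi$ of $J(\Gamma)$ defined over $k_1(q)$ acts on $W$ as a scalar.*

*Proof.* A positive multiple of $\phi^*$ is induced by a divisor $\Xi$ on $\Gamma\times\Gamma$ defined over $k_1(q)$: represent $\phi^*$ over a finite Galois extension and add the conjugates.

Work over $k_1$, and put $Y=\{(x,y)\in\widetilde S^2:\nu(x)\ne\nu(y)\}$. The triples $(x,y,q')$, where $(x,y)\in Y$ and $q'$ is a quartic form vanishing at $\nu(x)$ and $\nu(y)$, form a vector bundle $\mathcal V$ over $Y$. Thus $\operatorname{Pic}(\widetilde S^2)\to\operatorname{Pic}(\mathcal V)$ is onto.

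The generic fibre of $\mathcal V$ over the space of quartic forms is $\Gamma\times\Gamma$ minus the diagonal and finitely many points. It follows that
$$\Xi\sim\Theta|_{\Gamma\times\Gamma}+n\Delta$$
for a divisor class $\Theta$ on $\widetilde S^2$ and an integer $n$. The action of $\Theta|_{\Gamma\times\Gamma}$ on $H^1(\Gamma,\mathbb C)$ factors through the Gysin map $H^1(\Gamma)\to H^3(\widetilde S)$. This map kills residues of classes in $H^2(\widetilde S\setminus\Gamma)$, so it kills $W$. Hence $\Xi$ acts on $W$ as multiplication by $n$. ∎

We come to the central result of this section.

**Proposition 2.5.** *If $e=0$, then $S$ is normal.*

*Proof.* By (2.3), for general $q$,
$$H^0(K(4))=\tau(T)+q\,H^0(K).\tag{2.5.1}$$
Suppose that $S$ is not normal. Being a hypersurface, it is singular along a curve. After shrinking $\mathcal B$, the normalizations of the singular curves of the $S_b$ form a smooth projective family $\mathcal D\to\mathcal B$, with a map $\mu:\mathcal D\to\mathbb P^3$. Let $D$ be its fibre at $b$; it may be disconnected.

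*Step 1. At a general point of each singular curve, $S$ has two smooth transversal branches.*

The reduced fibre product of $\mathcal X$ and $\mathcal D$ over $\mathbb P^3\times\mathcal B$ is finite and étale over a dense open subset of $\mathcal D$. Let $D^\circ$ be the trace of this subset on $D$. Shrink it so that $\mu$ embeds it in $\mathbb P^3$. For $x\in D^\circ$, write $\nu^{-1}(x)=\{y_1,\dots,y_r\}\subset\widetilde S$.

Every vector of $T_x\mathcal D$ lifts to each $T_{y_i}\mathcal X$, with the same image in $T$ and the same velocity. We therefore have a well-defined map
$$T_x\mathbb P^3/T_xD\longrightarrow\bigoplus_{i=1}^rK(4)|_{y_i},\qquad w\mapsto\bigl(\nu^*\iota_w\Omega\bigr)_i,\tag{2.5.2}$$
whose image contains the values of every $\tau(\xi)$.

Take $q$ general. Then $Q$ meets every component of $D$, and only at points of $D^\circ$. At such a point, (2.5.1) and the global generation of $\nu_*K(4)$ show that (2.5.2) is onto. After shrinking $D^\circ$, it is onto at every point of $D^\circ$.

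Its source has dimension $2$. So $\nu$ is an immersion at each $y_i$, we have $r\le2$, and the two tangent planes are distinct if $r=2$. The case $r=1$ would make $x$ a smooth point of $S$. Hence $r=2$ and (2.5.2) is bijective.

*Step 2. A bilinear form.* By (2.5.2), a section $t\in H^0(K(i))$ determines a twisted normal vector field $w(t)$ along $D^\circ$. For $t'\in H^0(K(i'))$, put
$$\beta(t,t')=\Omega\bigl(w(t),w(t'),\cdot\bigr)|_{D^\circ}.$$
This is a rational section of $K_D(i+i'-4)$, regular on $D^\circ$. The form $\beta$ is bilinear over the homogeneous coordinate ring of $\mathbb P^3$.

For $\xi,\xi'\in T$, the section $\beta(\tau(\xi),\tau(\xi'))$ is obtained by contracting $\mu^*\Omega$ with local lifts of $\xi$ and $\xi'$ to $\mathcal D$. Since $\mathcal D\to\mathcal B$ is smooth, this section is regular on all of $D$.

*Step 3. A residue relation.* We may assume that the finite set $D\setminus D^\circ$ meets each component of $D$. For a quartic $q$ with no zero on this set, and for $t,t'\in H^0(K(4))$, put
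$$R_q(t,t')=\sum_{q(x)=0}\operatorname{Res}_x\frac{\beta(t,t')}{q}=-\sum_{x\notin D^\circ}\operatorname{Res}_x\frac{\beta(t,t')}{q}.$$
The first expression vanishes if $t$ or $t'$ is divisible by $q$. The second vanishes if $t,t'\in\tau(T)$. By (2.5.1), $R_q=0$ for general $q$. The second expression is continuous in $q$, so $R_q=0$ whenever it is defined.

*Conclusion.* Let $h$ be a general linear form. The plane section $S\cap\{h=0\}$ is integral. By Step 1 it is nodal, with at least one node. Its normalization is $E=\nu^{-1}\{h=0\}$.

Take $a\in H^0(K(2))$ and $a'\in H^0(K(3))$. Let $\bar a\in H^0(K_E(1))$ and $\bar a'\in H^0(K_E(2))$ be the residues of $a/h$ and $a'/h$. At a node $x$, represent $w(a)$ and $w(a')$ by vectors tangent to the plane. These are the vectors $w_x(\bar a)$ and $w_x(\bar a')$ of (1.1), for $\Omega_2=\operatorname{Res}(\Omega/h)$. Therefore
$$0=R_{h^4}(h^2a,ha')=\sum_{h(x)=0}\operatorname{Res}_x\frac{\beta(a,a')}{h}=\pm\langle\bar a,\bar a'\rangle.$$
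Since $H^1(K(1))=H^1(K(2))=0$, the sections $\bar a$ and $\bar a'$ are arbitrary. This contradicts (1.2). ∎

It remains to bound the number of isolated singularities.

**Proposition 2.6.** *If $e=0$, then $S$ has at most $p_g(S)$ singular points.*

*Proof.* By (2.5), $S$ is normal. Let $p_1,\dots,p_n$ be its singular points, and trivialize $\mathcal O(1)$ at each of them. By Lemma (2.7) below, the fibre of $\nu_*K$ at $p_i$ carries a non-zero linear form that kills $\tau(T)$. Let $I_0$ and $I_4$ be the images of $H^0(K)$ and $H^0(K(4))$ in $\mathbb C^n$ under these forms.

By (2.5.1), $I_4=qI_0$ for a general $q$, and $q'I_0\subset I_4$ for every quartic $q'$. Thus $I_4$ is stable under the functions $q'/q$. These separate the $p_i$, so $I_4$ is an ideal of the algebra $\mathbb C^n$. It maps onto each factor, because $\nu_*K(4)$ is globally generated. Hence $n=\dim I_4=\dim I_0\le p_g(S)$. ∎

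**Lemma 2.7.** *If $S$ is normal and $p$ is a singular point, then $\tau(T)$ does not generate $\nu_*K(4)$ at $p$.*

*Proof.* We work locally at $p$. Further blow-ups change neither $\nu_*K$ nor the last assertion of (2.2). So we may assume that the maximal ideal of $p$ generates $\mathcal O(-Z)$ for a divisor $Z$. Put $F=Z_{\rm red}$, which is connected.

If $x$ and $y$ vanish at $p$, then $\nu^*(dx\wedge dy)$ is a section of $K(F-2Z)$. So the same is true of every $\tau(\xi)$. If the lemma were false, we would have $\nu_*K=\nu_*K(F-2Z)$.

A general linear form $h$ vanishing at $p$ has divisor $Z+E$, where $E$ is smooth and $Z\cdot E=\operatorname{mult}_pS\ge2$. The map $t\mapsto\operatorname{Res}_E(t/h)$ gives an exact sequence
$$0\to K(F)\xrightarrow{\ h\ }K(F-Z)\to K_E(F)\to0.$$
Since $R^1\nu_*K=0$, we have $R^1\nu_*K(F)=H^1(F,\omega_F)=\mathbb C$. The image of $\nu_*K(F-Z)$ in $\nu_*K_E(F)$ thus has colength at most $1$. But under our assumption it lies in $\nu_*K_E(F-Z)$, whose colength is $Z\cdot E\ge2$. ∎

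## §3 – Consequences for the Hilbert scheme $H_{d,g}$

We first state the theorem of the introduction in its general form.

**Theorem 3.1.** *Let $V$ be an irreducible component of $H_{d,g}$. Suppose that its general curve lies on an integral surface $S$ of degree $s$, and not in $\operatorname{Sing}S$. Suppose also that*
$$d>2\pi+3s-2,$$
*where $\pi$ is the geometric genus of a general plane section of $S$. If $S$ is not normal, or has more than $p_g(S)$ singular points, then $V$ is non-reduced.*

*Proof.* The pairs $(C,S)$ satisfying the hypotheses form a constructible subset of the flag Hilbert scheme, and it dominates $V$. Choose in it an irreducible subvariety, dominant and generically finite over $V$. After shrinking, it is a family as in (2.1). By (2.5) and (2.6), $e>0$. ∎

If $d>s^2$, both preliminary conditions hold automatically. Indeed $2\pi+3s-2\le s^2$, and a curve in $\operatorname{Sing}S$ has degree at most $s(s-1)$. This proves the theorem of the introduction.

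The applications rest on the following estimate.

**Lemma 3.2.** *If the general curve $C$ of a component $V$ lies on a normal surface $S$ of degree $s$, then*
$$\dim V\le h^0(K_C(4-s))+(s-1)^3+\binom{s+3}{3}-1.$$

*Proof.* Let $F$ be the equation of $S$. The tangent space at $C$ to the Hilbert scheme of $S$ is $H^0(N')$, where
$$N'=\ker\bigl(dF:N\to\mathcal O_C(s)\bigr)=K_C(4-s)(R).$$
Here $R$ is the intersection of $C$ with the singular scheme of $S$. This finite scheme lies in the complete intersection of three general polars, so $\deg R\le(s-1)^3$. It remains to add the dimension of the space of surfaces of degree $s$. ∎

**Theorem 3.3.** *Let $S\subset\mathbb P^3$ be any non-normal integral surface, and let $L$ be a line bundle on its normalization $S'$. For $m\gg0$, a general $C\in|L(m)|$ maps isomorphically onto a smooth connected curve in $\mathbb P^3$. Every irreducible component of $H_{d,g}$ containing this curve is non-reduced.*

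*Proof.* For $m\gg0$ the system is very ample. So $C$ is smooth and connected, and it avoids $\operatorname{Sing}S'$. The map $S'\to\mathbb P^3$ is finite and birational onto its image, and its differential vanishes at only finitely many smooth points. Hence the subschemes of length two of the smooth locus that it contracts form a family of dimension at most $1$. Each imposes two conditions on $|L(m)|$, so a general $C$ contains none and is embedded.

Let $s=\deg S$, and compute on a resolution of $S'$, with hyperplane class $H$. As $m\to\infty$,
$$d=ms+O(1),\qquad g=d^2/2s+O(d),\qquad\dim|L(m)|=g-K\cdot C+O(1).$$
The general plane section of $S$ is singular, so $K\cdot H\le s(s-4)-2$. Therefore
$$\dim|L(m)|\ge g-(s-4)d+2m-O(1).\tag{3.3.1}$$

Let $V$ be a component containing $C$. Since $C$ is general, $V$ contains a dense open subset of $|L(m)|$. For $m\gg0$ we have $d>s^2$ and $g>G(d,s+1)$. So the general curve $C_1$ of $V$ lies on an integral surface $S_1$ of degree at most $s$. This degree equals $s$, by semicontinuity, because $C$ lies on no surface of smaller degree.

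Suppose that $V$ is reduced. Then $S_1$ is normal by (3.1). Semicontinuity and the Enriques–Severi–Zariski lemma give, for $m\gg0$,
$$h^0(\mathcal O_{C_1}(s-4))\le h^0(\mathcal O_C(s-4))=h^0(\mathcal O_{S'}(s-4)).$$
By (3.2) and Riemann–Roch, $\dim V\le g-(s-4)d+O(1)$, with a constant depending only on $S$. This contradicts (3.3.1). ∎

Complete intersections are smooth points of the Hilbert scheme. Taking $L$ trivial, we obtain a characterization of normality.

**Corollary 3.4.** *An integral surface $S\subset\mathbb P^3$ is normal if and only if, for $m\gg0$, the general curve of $|\mathcal O_{S'}(m)|$ is unobstructed in $\mathbb P^3$.*

In large genus, the dimension of a component can by itself force non-reducedness.

**Corollary 3.5.** *Let $s\ge3$, $d\ge2s^3$ and $g>G(d,s+1)$. Let $V$ be a component of $H_{d,g}$ whose general curve lies on no quadric. If $\dim V>d+g+18$, then $V$ is non-reduced.*

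*Proof.* Suppose that $V$ is reduced. Its general curve lies on an integral surface of degree $n$, with $3\le n\le s$, and this surface is normal by (3.1).

If $n\ge4$, then (3.2) gives $\dim V\le g+2n^3\le g+d$.

If $n=3$, then $p_g=0$, so the cubic is smooth by (3.1). The curve moves on it in a linear system of dimension $d+g-1$, and cubics depend on $19$ parameters. Thus $\dim V\le d+g+18$. ∎

**Remark 3.6.** Theorem (3.1) applies to every component whose general curve lies on a non-normal integral cubic with $d\ge8$, or on a non-normal integral quartic with $d\ge15$. In particular, the two cohomological hypotheses of ([Az], Theorem 3.3) can be dropped when $d\ge15$.

For the general quartic with a double line, one has $p_g=0$ and $h^0(K(4))=29$, while these surfaces depend on $25$ parameters. Proposition (2.3) then gives $e\ge4$, which is the lower bound obtained in [Az] from the pinch points.

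## Bibliography

**[Az]** S. Azziz, *Exemples de composantes irréductibles et non réduites du schéma de Hilbert des courbes lisses et connexes de $\mathbb P^3$ (II)*, arXiv:alg-geom/9701018.

**[B]** A. Beauville, *Vector bundles on Fano threefolds and K3 surfaces*, arXiv:1906.03594.

**[CG]** C. Ciliberto, G. van der Geer, *On the Jacobian of a hyperplane section of a surface*, Lect. Notes in Math. 1515 (1992).

**[D]** A. Dan, *On generically non-reduced components of Hilbert schemes of smooth curves*, arXiv:1409.6012.

**[DP]** A. Dolcetti, G. Pareschi, *On linearly normal space curves*, Math. Z. 198 (1988), 73–82.

**[E]** Ph. Ellia, *D'autres composantes non réduites de Hilb $\mathbb P^3$*, Math. Ann. 277 (1987), 433–446.

**[F]** G. Fløystad, *Determining obstructions for space curves, with applications to non-reduced components of the Hilbert scheme*, J. reine angew. Math. 439 (1993).

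**[GH]** Ph. Griffiths, J. Harris, *Residues and zero-cycles on algebraic varieties*, Ann. of Math. 108 (1978), 461–505.

**[GP1]** L. Gruson, Ch. Peskine, *Genre des courbes de l'espace projectif*, Lect. Notes in Math. 687 (1978), 31–59.

**[GP2]** L. Gruson, Ch. Peskine, *Genre des courbes de l'espace projectif (II)*, Ann. Sci. Éc. Norm. Sup. 15 (1982), 401–418.

**[IM]** A. Iliev, L. Manivel, *Prime Fano threefolds and integrable systems*, arXiv:math/0606211.

**[K1]** J. O. Kleppe, *Non-reduced components of the Hilbert scheme of smooth space curves*, Lect. Notes in Math. 1266 (1987), 181–207.

**[KO]** J. O. Kleppe, J. C. Ottem, *Components of the Hilbert scheme of space curves on low-degree smooth surfaces*, arXiv:1204.4819.

**[KV]** L. Kamenova, M. Verbitsky, *Holomorphic Lagrangian subvarieties in holomorphic symplectic manifolds with Lagrangian fibrations and special Kähler geometry*, Eur. J. Math. 8 (2022).

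**[L]** R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

**[M]** D. Mumford, *Further pathologies in algebraic geometry*, Amer. J. Math. 84 (1962), 642–648.

**[N]** H. Nasu, *Obstructions to deforming space curves and non-reduced components of the Hilbert scheme*, Publ. RIMS 42 (2006), 117–141.
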